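\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Err}{\mathrm{Err}_\epsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title[NLS approximation up to the optimal time]{The NLS approximation for the cubic Klein-Gordon equation in the energy class up to the optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

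\begin{document}

\begin{abstract}
We justify the NLS approximation for energy class wave packets of amplitude $\ep$ in the one-dimensional cubic Klein-Gordon equation on time intervals of length $o(\ep^{-3})$. The envelope need not be small, smooth or spatially localized, and the error estimate is uniform on bounded sets. This extends a theorem of S. Hong and Y. Hong, which covers times $O(\ep^{-2})$. The new time scale is optimal for every nonzero $L^2$ envelope. The proof compares both flows with the sinh-Gordon equation through their Lax pairs.
\end{abstract}

\maketitle

\section{Introduction}

The envelope of a small, nearly monochromatic dispersive wave is expected to follow the nonlinear Schr\"odinger equation (NLS). For waves of amplitude $\ep$, the classical justification theorems confirm this for times of order $\ep^{-2}$, that is, on a bounded interval of NLS time; see Kirrmann, Schneider and Mielke \cite{KSM} and the book of Schneider and Uecker \cite{SU}. In this article, we determine how long the approximation lasts in the basic example, for envelopes which are large, rough and not localized.

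We consider real-valued solutions to the nonlinear Klein-Gordon equation (NLKG)
\begin{equation}\label{NLKG}
\partial_t^2u-\partial_x^2u+u+u^3=0,\qquad (t,x)\in\R\times\R.
\end{equation}
Fix a wave number $k\neq0$, and set $\omega=\langle k\rangle=\sqrt{1+k^2}$ and $c_g=k/\omega$. The corresponding envelope equation is
\begin{equation}\label{NLS0}
2i\omega\partial_t\psi+(1-c_g^2)\partial_x^2\psi-3|\psi|^2\psi=0.
\end{equation}
Let $D=-i\partial_x$ and $\|f\|_{H^1_\ep}=\|\langle\ep D\rangle f\|_{L^2}$. Given $\psi_{\ep,0}\in H_\ep^1(\R)$, we denote by $\psi_\ep^{(\textup{NLS})}$ the global solution to \eqref{NLS0} with initial data $\psi_{\ep,0}$, and by $u_\ep$ the global solution to \eqref{NLKG} with
$$\big(u_\ep(0),\partial_tu_\ep(0)\big)=\big(\ep\psi_{\ep,0}(\ep x)e^{ikx}+c.c.,\ \langle D\rangle(-i\ep\psi_{\ep,0}(\ep x)e^{ikx}+c.c.)\big).$$
Such a wave packet has $H^1$-norm of order $\sqrt\ep$, so the relative error up to the NLS time $T$ is
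$$\Err(T):=\frac1{\sqrt\ep}\sup_{|t|\le T/\ep^2}\Big\|u_\ep(t,x)-\Big(\ep\psi_\ep^{(\textup{NLS})}(\ep^2t,\ep(x-c_gt))e^{i(kx-\omega t)}+c.c.\Big)\Big\|_{H_x^1}.$$
S. Hong and Y. Hong \cite[Theorem 1.2]{HH} proved that if
\begin{equation}\tag{\textbf{H1}}
\sup_{\ep\in(0,1]}\|\psi_{\ep,0}\|_{H^1_\ep}\le R<\infty
\end{equation}
and
\begin{equation}\tag{\textbf{H2}}
\lim_{\ep\to0}\|\mathbf 1_{|D|>\delta\ep^{-1/3}}\psi_{\ep,0}\|_{H^1_\ep}=0\quad\text{for every }\delta>0,
\end{equation}
then $\Err(T)\to0$ for some small $T=T(R)>0$. They asked whether the interval can be extended. Our first theorem extends it to $T=o(\ep^{-1})$.

\begin{theorem}[Long time NLS approximation]\label{main}
Assume \textup{\textbf{(H1)}}. There is $C=C(k,R)$ such that for all $\ep\in(0,1]$ and $T\ge1$,
\begin{equation}\label{main estimate}
\Err(T)\le C\Big(\big\|\min\{1,(\ep T)^{1/3}|D|\}\psi_{\ep,0}\big\|_{H^1_\ep}+(\ep T)^{1/6}\Big).
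\end{equation}
In particular, $\Err(T_\ep)\to0$ whenever $T_\ep\ge1$, $\ep T_\ep\to0$ and
\begin{equation}\label{H2T}
\lim_{\ep\to0}\|\mathbf 1_{|D|>\delta(\ep T_\ep)^{-1/3}}\psi_{\ep,0}\|_{H^1_\ep}=0\quad\text{for every }\delta>0.
\end{equation}
\end{theorem}

\begin{remark}
$(i)$ For constant $T_\ep$, condition \eqref{H2T} is \textbf{(H2)}. Thus Theorem \ref{main} contains the theorem of \cite{HH}, with arbitrary $T$. In general, \eqref{H2T} says that the third order dispersion, which contributes a phase of size $\ep T_\ep|\xi|^3$, is negligible on the data.\\
$(ii)$ If $\langle D\rangle^s\psi_{\ep,0}$ is bounded in $H^1_\ep$ for some $s\in(0,\frac12]$, then $\Err(T)\lesssim(\ep T)^{s/3}$. We do not claim that the exponent $\frac16$ in \eqref{main estimate} is optimal.
\end{remark}

The second theorem shows that neither the time scale nor the frequency scale can be enlarged.

\begin{theorem}[Optimality]\label{optimal}
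Assume \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}}, and let $T_\ep\ge1$.\\
$(i)$ Suppose that $\psi_{\ep,0}\to\psi_0\ne0$ in $L^2(\R)$. Then $\Err(T_\ep)\to0$ if and only if $\ep T_\ep\to0$.\\
$(ii)$ Suppose that $T_\ep\to\infty$, $\ep T_\ep\to0$ and $\Err(T_\ep)\to0$. Then, for all $0<a<b<\infty$,
$$\|\mathbf 1_{a\le(\ep T_\ep)^{1/3}|D|\le b}\,\psi_{\ep,0}\|_{L^2}\to0.$$
\end{theorem}

Part $(i)$ applies to every nonzero $\psi_0\in L^2$, with $\psi_{\ep,0}=\mathbf 1_{|D|\le\ep^{-1/4}}\psi_0$, and to every fixed nonzero envelope in $H^1$. In the original time variable, the approximation therefore holds exactly on intervals of length $o(\ep^{-3})$.

\begin{remark}[Earlier long time results]
Feola and Giuliani \cite{FG} went beyond the cubic time scale for quasilinear Klein-Gordon equations on large tori, with smooth and small envelopes. For rough data, Hong and Jang \cite{HJ} recently extended the KdV approximation of the Boussinesq equation to logarithmically long slow times by iterating a local estimate. The global asymptotics of Delort \cite{Delort} and Lindblad and Soffer \cite{LS} require smallness in weighted spaces, which fails for the wave packets above. The perturbation theory of Deift and Zhou \cite{DZ} for the defocusing NLS allows large data, but also uses weights.
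\end{remark}

Iterating a local estimate produces exponentially growing constants, and we use complete integrability to avoid them. The function $\sqrt6u_\ep$ solves the sinh-Gordon equation up to a quintic term. After a change of gauge, the spatial Lax operator of sinh-Gordon agrees with that of the NLS up to second order in $\ep$; this is a version of Kodama's normal form \cite{Kodama}. It lets us connect the NLS solution to the NLKG solution by a chain of exact NLS solutions, with defects of total size about $\ep$.

The main step is to show that over an NLS time $T$ a defect is amplified at most by $T^{4/5}$, up to a factor which is holomorphic in the spectral parameter in a large disc. For this we glue Jost matrices across the real axis and solve a $\db$-problem, a device familiar from nonlinear steepest descent \cite{DM}. With only the mass under control, the transfer matrices in the gluing can be exponentially large. We show that they are well behaved between suitably matched points (Proposition \ref{transfer}). The argument is modeled on a step in de Branges's proof of his ordering theorem \cite{dB}: two entire functions which are never large simultaneously cannot both grow slowly. The holomorphic factor absorbs the influence of the rough high frequencies. It drops out when the low frequencies are recovered by a Cauchy integral, and energy conservation then controls the high frequencies.

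\subsection{Organization of the paper}
Section \ref{sec: reformulation} rewrites the problem in terms of Lax pairs. Section \ref{sec: linear} studies the linear system associated with the NLS. The stability estimate is proved in Section \ref{sec: stability}, and it is applied to the low frequencies in Section \ref{sec: low}. Section \ref{sec: proof} contains the proofs of the two theorems.

\subsection{Notation}
Constants may depend on $k$ and $R$. Matrices carry the Hilbert-Schmidt norm $|\cdot|$, and
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad P_0=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
For matrix functions on $\R$ and $N>0$, we use the submultiplicative norm
$$\|G\|_{(N)}=\|G\|_{L^\infty}+N\|[\sigma_3,G]\|_{L^2}.$$
The spectral parameter is always written $\la=\xi+i\eta$, and $dA$ is area measure. We call $G(\la)$ \emph{symmetric} if $G(\bar\la)=\sigma_1\overline{G(\la)}\sigma_1$. Constant matrices in $SU(1,1)$ are symmetric.

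\section{Reformulation of the problem}\label{sec: reformulation}

Until Section \ref{sec: proof}, we assume that $\psi_{\ep,0}$ is a Schwartz function with $\|\psi_{\ep,0}\|_{H^1_\ep}\le R$. All solutions below are then Schwartz in space. We also assume that
\begin{equation}\label{parameters}
\ep TK^3=1,\qquad T\ge T_0,\qquad K\ge K_0,
\end{equation}
where $T_0$ and $K_0$ are large constants depending on $k$ and $R$.

\subsection{The normalized amplitudes}
Introduce the slow variables and the carrier phase
$$\tau=\frac{\ep^2t}{2\omega^3},\qquad X=\ep(x-c_gt),\qquad\Theta=kx-\omega t.$$
The function $q(\tau,X)=\sqrt{3/2}\,\omega\,\psi_\ep^{(\textup{NLS})}(2\omega^3\tau,X)$ solves
\begin{equation}\label{NLS}
i\partial_\tau q+\partial_X^2q=2|q|^2q.
\end{equation}
By an \emph{NLS solution} we shall mean any Schwartz solution of \eqref{NLS} with $L^2$-norm $O(1)$. We define the Klein-Gordon amplitude $w$ by
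\begin{equation}\label{def w}
a:=\frac{\sqrt6}2\big(u_\ep+i\langle D\rangle^{-1}\partial_tu_\ep\big)=\frac{2\ep}\omega w(\tau,X)e^{i\Theta}.
\end{equation}
Then $\sqrt6u_\ep=a+\bar a$, $w(0)=q(0)=:q_0$, and
\begin{equation}\label{Err w}
\Err(T)\lesssim\sup_{|\tau|\le T}\|w(\tau)-q(\tau)\|_{H^1_\ep}.
\end{equation}
The NLKG energy gives $\|(u_\ep,\partial_tu_\ep)\|_{H^1\times L^2}\lesssim\sqrt\ep$, so its quartic part is $O(\ep^2)$. Also $\|q_0\|_{L^4}^4\lesssim\ep^{-1}$. Hence the two energy conservation laws imply, for all $\tau$,
\begin{equation}\label{energies}
\|\langle k+\ep D\rangle w(\tau)\|_{L^2}^2=\|\langle k+\ep D\rangle q_0\|_{L^2}^2+O(\ep),\qquad\|\ep Dq(\tau)\|_{L^2}^2\lesssim\|\ep Dq_0\|_{L^2}^2+\ep.
\end{equation}
These facts do not use \eqref{parameters}.

\subsection{Lax systems}
A \emph{Lax system} is a pair of traceless symmetric matrices
$$U=\tfrac{i\la}2\sigma_3+U_0(\tau,X,\la),\qquad V=-\tfrac i2p(\la)\sigma_3+V_0(\tau,X,\la),$$
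smooth in $(\tau,X)$ and holomorphic near the disc $|\la|\le K$, with $\partial_\tau U-\partial_XV+[U,V]=0$. We require $U_0$ and $V_0$ to be Schwartz in $X$, locally uniformly in the other variables. We also require, for all $\tau$ and $|\la|\le K$,
\begin{equation}\label{Lax bounds}
\begin{gathered}
|p(\la)|\lesssim K^2,\qquad\|(U_0)_{11}\|_{L^1_X}+\|[\sigma_3,U_0]\|_{L^2_X}\lesssim1,\\
\sigma_3U+U^*\sigma_3\le-\tfrac\eta2I\quad\text{if }\eta>0.
\end{gathered}
\end{equation}
Every NLS solution $q$ gives the Zakharov-Shabat system \cite{ZS}, which is entire in $\la$ and has $p(\la)=\la^2$:
$$U^q=\tfrac{i\la}2\sigma_3+\mathbf q,\qquad V^q=-\la U^q-i|q|^2\sigma_3+i\sigma_3\partial_X\mathbf q,\qquad\mathbf q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix}.$$

We say that a Lax system is \emph{$\delta$-close to the NLS solution $q$} at a given time if there is a map $g:\R\to SU(1,1)$, independent of $\la$, with $g'$ Schwartz, $g(+\infty)=I$ and $\|g\|_{(1)}\lesssim1$, such that at this time
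\begin{equation}\label{close}
E:=g^{-1}Ug-g^{-1}g'-U^q\quad\text{obeys}\quad\Big\|\sup_{|\la|\le K}|E|\Big\|_{L^1+L^2}+\Big\|\sup_{|\la|\le K}|E_{11}|\Big\|_{L^1}\le\delta.
\end{equation}
Note that $g(-\infty)$ is then diagonal.

\begin{lemma}[Change of data]\label{H-1}
If $q$ and $q^1$ are NLS solutions with $\|q^1-q\|_{H^{-1}}\le\delta$ at some time, then the system of $q^1$ is $O(K\delta)$-close to $q$ at that time.
\end{lemma}

\begin{proof}
Write $q^1-q=f+f'$, so that $\|f\|_{L^2}\le\delta$ and $\|f\|_{H^1}\lesssim1$. Take $g=e^{\mathbf f}$, where $\mathbf f$ is formed from $f$ as $\mathbf q$ is from $q$. Then $E=(g^{-1}U^{q^1}g-U^{q^1})+(\mathbf f'-g^{-1}g')+\mathbf f$. Hence
$$|E|\lesssim K|f|+|f|(|q^1|+|f'|),\qquad|E_{11}|\lesssim K|f|^2+|f|(|q^1|+|f'|),$$
and \eqref{close} follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Comparison with the sinh-Gordon equation}
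In the original variables, consider
\begin{equation}\label{SG}
\partial_t^2\phi-\partial_x^2\phi+\sinh\phi=0
\end{equation}
with real Schwartz data of size $O(\sqrt\ep)$ in $H^1\times L^2$. By energy conservation, the solution is global and keeps this size. In particular $\|\phi\|_{L^\infty}\lesssim\sqrt\ep$. With $\kappa=k+\ep\la$ and $\nu=(1+\kappa^2)^{1/2}$, the classical Lax pair (cf.\ \cite{FT}) reads
$$\begin{aligned}
\mathcal U&=\tfrac{i\kappa}2\cosh\tfrac\phi2\,\sigma_3+\tfrac\nu2\sinh\tfrac\phi2\,\sigma_1-\tfrac14\partial_t\phi\,\sigma_2,\\
\mathcal V&=-\tfrac{i\nu}2\cosh\tfrac\phi2\,\sigma_3-\tfrac\kappa2\sinh\tfrac\phi2\,\sigma_1-\tfrac14\partial_x\phi\,\sigma_2.
\end{aligned}$$
Indeed, $\partial_t\mathcal U-\partial_x\mathcal V+[\mathcal U,\mathcal V]=-\frac14(\partial_t^2\phi-\partial_x^2\phi+\sinh\phi)\sigma_2$. In the equations $\partial_xf=\mathcal Uf$, $\partial_tf=\mathcal Vf$, we factor $e^{i\Theta\sigma_3/2}$ out of $f$ and pass to the slow variables. This gives
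\begin{equation}\label{p eps}
\begin{aligned}
U&=\ep^{-1}e^{-i\Theta\sigma_3/2}\big(\mathcal U-\tfrac{ik}2\sigma_3\big)e^{i\Theta\sigma_3/2},\\
p_\ep(\la)&=2\omega^3\ep^{-2}(\nu-\omega-\ep c_g\la)=\la^2-k\omega^{-2}\ep\la^3+O(\ep^2|\la|^4).
\end{aligned}
\end{equation}
It is a Lax system. The bounds on $U_0$ in \eqref{Lax bounds} follow from
\begin{equation}\label{scaling}
\|\ep^{-1}f\|_{L^1_X}=\|f\|_{L^1_x},\qquad\|\ep^{-1}f\|_{L^2_X}=\ep^{-1/2}\|f\|_{L^2_x},
\end{equation}
and $\sigma_3U+U^*\sigma_3=-\eta(I+O(|\phi|))$ because $|\Im\nu|\lesssim\ep|\eta|$.

\begin{lemma}[Local approximation]\label{local}
There is $c_0>0$ with the following property. If $\phi$ solves \eqref{SG} and has the same Cauchy data as $\sqrt6u_\ep$ at the slow time $\tau_0$, then for $|\tau-\tau_0|\le c_0$,
\begin{equation}\label{near}
\|(\phi,\partial_t\phi)-\sqrt6(u_\ep,\partial_tu_\ep)\|_{H^1\times L^2}\lesssim\ep^{5/2}.
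\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the corresponding interval of times $t$, so that $|J|\sim c_0\ep^{-2}$. The standard Strichartz estimate (see, e.g., \cite[Section 3]{HH}) bounds
$$\|v\|_{\mathcal S}:=\|(v,\partial_tv)\|_{L^\infty(J;H^1\times L^2)}+\|v\|_{L^4(J;L^\infty)}$$
by the $H^1\times L^2$-norm of the data plus $\|(\partial_t^2-\partial_x^2+1)v\|_{L^1L^2}$. By H\"older's inequality,
$$\|v_1v_2v_3\|_{L^1L^2}\le|J|^{1/2}\prod_i\|v_i\|_{\mathcal S},\qquad\|v^5\|_{L^1L^2}\le\|v\|_{\mathcal S}^5.$$
For small $c_0$, a continuity argument gives $\|\phi\|_{\mathcal S}+\|u_\ep\|_{\mathcal S}\lesssim\sqrt\ep$. The difference $v=\phi-\sqrt6u_\ep$ has source term $-\frac16(\phi^3-(\sqrt6u_\ep)^3)+O(|\phi|^5)$. Therefore $\|v\|_{\mathcal S}\lesssim c_0^{1/2}\|v\|_{\mathcal S}+\ep^{5/2}$.
\end{proof}

\begin{lemma}[Normal form]\label{normal form}
For each $\tau$ there is a Schwartz function $\tilde w(\tau)$ with
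\begin{equation}\label{w tilde}
\|\tilde w(\tau)\|_{L^2}\lesssim1,\qquad\|\tilde w(\tau)-w(\tau)\|_{H^{-1}}\lesssim\ep,
\end{equation}
and with the following property. If $\phi$ solves \eqref{SG} and satisfies \eqref{near} at time $\tau$, then its Lax system is $O(\ep^2K^2)$-close at time $\tau$ to the NLS solution which equals $\tilde w(\tau)$ at that time.
\end{lemma}

\begin{proof}
Suppose first that $(\phi,\partial_t\phi)=\sqrt6(u_\ep,\partial_tu_\ep)$ at the given time. Let $g_1=\exp(-\frac14c_g\phi\sigma_2)$. We have
$$g_1^{-1}\sigma_3g_1=\cosh\tfrac{c_g\phi}2\,\sigma_3+i\sinh\tfrac{c_g\phi}2\,\sigma_1,\qquad g_1^{-1}\sigma_1g_1=\cosh\tfrac{c_g\phi}2\,\sigma_1-i\sinh\tfrac{c_g\phi}2\,\sigma_3,$$
and $\nu-c_g\kappa=\omega^{-1}+O(\ep^2K^2)$. Consequently,
$$\begin{aligned}
g_1^{-1}\mathcal Ug_1-g_1^{-1}\partial_xg_1&=i\big(\tfrac\kappa2+d_2\big)\sigma_3+\big(\tfrac\phi{4\omega}+d_3\big)\sigma_1-\tfrac14(\partial_t\phi-c_g\partial_x\phi)\sigma_2\\
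&\quad+O(\ep K\phi^2)\sigma_3+O(\ep K|\phi|^3+\ep^2K^2|\phi|)\sigma_1,
\end{aligned}$$
where $d_2=O(\phi^2)$ and $d_3=O(|\phi|^3)$ are real and independent of $\la$. The upper right entry of the first line is $b+d_3$, where
$$b=\tfrac14\big(\ell(D)\phi+i\partial_t\phi\big),\qquad\ell(D)=\omega+c_g(D-k).$$
We remove $d_2$ by $g_2=e^{i\alpha\sigma_3}$, where $\alpha=-\int_x^\infty d_2=O(\ep)$, and we set
$$g=e^{-i\Theta\sigma_3/2}g_1g_2e^{i\Theta\sigma_3/2},\qquad\tilde w=\ep^{-1}e^{-i\Theta-2i\alpha}(b+d_3).$$
By \eqref{scaling}, we have \eqref{close} with $\delta\lesssim\ep^2K^2$, as well as $\|\tilde w\|_{L^2_X}\lesssim1$ and $\|\tilde w-\ep^{-1}e^{-i\Theta}b\|_{L^2_X}\lesssim\ep$.

Next, $\phi=a+\bar a$ and $i\partial_t\phi=\langle D\rangle(a-\bar a)$ give
$$b-\tfrac\omega2a=\tfrac14\big(\ell(D)+\langle D\rangle-2\omega\big)a+\tfrac14\big(\ell(D)-\langle D\rangle\big)\bar a.$$
Both symbols are Lipschitz and vanish at $k$. So the right side equals $(D-k)f$ with $\|f\|_{L^2_x}\lesssim\sqrt\ep$. By \eqref{def w}, $\ep^{-1}e^{-i\Theta}b-w=-i\partial_X(e^{-i\Theta}f)$, and $\|f\|_{L^2_X}\lesssim\ep$. This proves \eqref{w tilde}.

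For general $\phi$ we keep the same $g$ and $\tilde w$. Put $v=|\phi-\sqrt6u_\ep|+|\partial_t(\phi-\sqrt6u_\ep)|$. Then $E$ changes by $O(\ep^{-1}v)$, and $E_{11}$ changes by $O(\ep^{-1}(|\phi|+|u_\ep|)v)$. By \eqref{near} and \eqref{scaling}, this adds $O(\ep^2)$ to $\delta$.
\end{proof}

\section{Linear Zakharov-Shabat system}\label{sec: linear}

Only the slow variables occur in this section and the next, and we write them as $(t,x)$. In these two sections $q$ is an arbitrary NLS solution.

\subsection{Jost solutions}
The following facts are standard. We include the proof to show that the constants depend only on the mass. The conserved quantity $F$ in $(iii)$ is the basis of the low regularity conservation laws in \cite{KT,KVZ}.

\begin{lemma}[Jost matrix]\label{Jost}
Let $\eta>0$.\\
$(i)$ Every Lax system has a solution $\Psi=(f_+,f_-)$ of $\partial_x\Psi=U\Psi$, $\partial_t\Psi=V\Psi$, holomorphic in $\la$, with $\det\Psi=1$ and
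$$\Psi=me^{i(\la x-p(\la)t)\sigma_3/2},\qquad m=\begin{pmatrix}1&s_-\\s_+&1\end{pmatrix}\begin{pmatrix}e^{\gamma_+}&0\\0&e^{\gamma_-}\end{pmatrix}.$$
Here $m(t)$ is determined by $U(t)$, $|s_\pm|<1$, $s_\pm\to0$ as $|x|\to\infty$, and $\gamma_\pm\to0$ as $x\to+\infty$. Moreover, $\log\|m\|_{(1)}\lesssim1+\eta^{-1}$.\\
$(ii)$ For the system of $q$, the matrix $\Psi$ is defined for all $\eta>0$ and is smooth up to $\eta=0$. We have $\gamma_+=-\int_x^\infty qs_+$, $\gamma_-=-\int_x^\infty\bar qs_-$, and
\begin{gather}
s_-=(\partial_x-i\la)^{-1}(q-\bar qs_-^2),\qquad s_+=(\partial_x+i\la)^{-1}(\bar q-qs_+^2),\label{Riccati}\\
\|s_\pm\|_{L^2}+\|s_\pm\|_{L^\infty}^2+\|\gamma_\pm\|_{L^\infty}\lesssim\eta^{-1}.\label{s bounds}
\end{gather}
$(iii)$ There is a positive measure $\mu$, independent of $t$ and of mass $O(1)$, such that
$$F(\la):=\int\bar qs_-\,dx=i\int\frac{d\mu(\xi')}{\la-\xi'}.$$
Furthermore, $\iint|s_\pm(t,x,\xi+i\eta)|^2\,dx\,d\xi\lesssim\eta^{-1}$.
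\end{lemma}

\begin{proof}
The Volterra equations give solutions of $\partial_xf=Uf$ asymptotic to $e^{i(\la x-pt)/2}(1,0)^{\mathsf T}$ at $+\infty$ and to $e^{-i(\la x-pt)/2}(0,1)^{\mathsf T}$ at $-\infty$. They also solve $\partial_tf=Vf$, because $(\partial_t-V)f$ solves the $x$-equation and has vanishing leading asymptotics. By \eqref{Lax bounds}, $f^*\sigma_3f$ is strictly decreasing in $x$. It is therefore positive for the first solution and negative for the second. Their determinant is thus nonzero, and it is independent of $(t,x)$. We divide the second solution by it. This gives $\Psi$, with $|s_\pm|<1$ and
$$s_-'=(i\la+2(U_0)_{11})s_-+U_{12}-U_{21}s_-^2,\qquad\gamma_-'=(U_0)_{22}+U_{21}s_-,$$
and similarly for $s_+$ and $\gamma_+$. These equations give the limits in $(i)$. Integrating $(|s_\pm|^2)'$ gives $\eta\|s_\pm\|_{L^2}^2\lesssim1+\|s_\pm\|_{L^2}$, which completes $(i)$.

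For the system of $q$, we have $(|s_-|^2)'=-2\eta|s_-|^2+2(1-|s_-|^2)\Re(\bar qs_-)$, and an analogous identity for $s_+$. Since $\gamma_++\gamma_-=-\log(1-s_+s_-)$, we also have $F=-\int qs_+$. Therefore
$$\Re F=\eta\int\frac{|s_\pm|^2}{1-|s_\pm|^2}\,dx,\qquad|F|\le\|q\|_{L^2}\|s_\pm\|_{L^2},\qquad\|s_\pm\|_{L^\infty}^2\le2\|q\|_{L^2}\|s_\pm\|_{L^2}.$$
This proves \eqref{s bounds}. The function $e^F$ is the determinant used above, so $F$ is conserved. As $\Re F\ge0$ and $|F|\lesssim\eta^{-1}$, the Herglotz theorem provides $\mu$. The last claim follows from $\int\Re F(\xi+i\eta)\,d\xi=\pi\mu(\R)$.
\end{proof}

We extend $\Psi$ and $m$ symmetrically to $\eta<0$, and we extend $F$ by its Cauchy integral. By \eqref{Riccati} and \eqref{s bounds}, the system of $q$ satisfies
\begin{gather}
\|m^{\pm1}\|_{(|\eta|)}\lesssim e^{C/|\eta|},\qquad F(\la)=\langle(\partial_x-i\la)^{-1}q,q\rangle+O(\eta^{-2})\qquad(\eta\ne0),\label{m crude}\\
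\|m_{11}-1\|_{L^\infty}\lesssim|\eta|^{-1},\qquad\|m_{12}-(\partial_x-i\la)^{-1}q\|_{L^2}\lesssim\eta^{-2}\qquad(|\eta|\ge1).\label{m linear}
\end{gather}

We pass from resolvents to frequency cut-offs by the Helffer-Sj\"ostrand formula \cite{HS}. Any $\chi\in C_c^\infty(\R)$ has a smooth extension $\tilde\chi$, supported in a prescribed complex neighborhood of $\operatorname{supp}\chi$, with $|\db\tilde\chi|\lesssim\eta^2$. Let $\tilde\chi_N=\tilde\chi(\cdot/N)$. If $h$ is holomorphic near $\operatorname{supp}\tilde\chi_N$ and $\xi'$ is real, then
\begin{equation}\label{HS}
\int h\,\db\tilde\chi_N\,dA=0,\qquad\int\frac{h\,\db\tilde\chi_N}{\la-\xi'}\,dA=-\pi h(\xi')\chi\big(\tfrac{\xi'}N\big),\qquad\int\frac{|\db\tilde\chi_N|}{\eta^2}\,dA\lesssim_\chi\frac1N.
\end{equation}
Since $(\partial_x-i\la)^{-1}=i(\la-D)^{-1}$, it follows from \eqref{m crude} that
\begin{equation}\label{trace}
\int\chi(\xi/N)\,d\mu=\langle\chi(D/N)q(t),q(t)\rangle+O_\chi(N^{-1})\quad\text{for all }t.
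\end{equation}
In particular $\mu(\R)=\|q\|_{L^2}^2$. Choosing $\chi$ with $1-\chi(\xi)\sim\min\{1,\xi^2\}$, we obtain
\begin{equation}\label{tight}
\sup_t\|\min\{1,|D|/N\}q(t)\|_{L^2}^2\lesssim\|\min\{1,|D|/N\}q(0)\|_{L^2}^2+N^{-1}.
\end{equation}

In the rest of this section we consider only the system of $q$. For $\eta>0$, let
$$P=\Psi P_0\Psi^{-1}=P_0+\frac1{1-s_+s_-}\begin{pmatrix}s_+s_-&-s_-\\s_+&-s_+s_-\end{pmatrix},$$
and extend $P$ symmetrically to $\eta<0$. From $\partial_xP=[U^q,P]$ and Gronwall's inequality,
\begin{equation}\label{P local}
|P(x')-P_0|\lesssim|P(x)-P_0|+\int_{x-1}^{x+1}|q|\qquad(|x-x'|\le1,\ 0<\eta\le1).
\end{equation}

\begin{lemma}[Square integral estimate]\label{P L2}
For $0<\eta\le1$,
$$\iint|P(t,x,\xi+i\eta)-P_0|^2\,dx\,d\xi\lesssim\eta^{-1}\log(2/\eta).$$
\end{lemma}

\begin{proof}
Fix $(t,x)$, and put $h=s_+s_-$ and $\varsigma=|s_+|^2+|s_-|^2$. Where $|h(\xi+i\eta)|\le\frac34$, we have $|P-P_0|^2\lesssim\varsigma$.

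For any other $\xi$, let $d$ be the smallest number of the form $2^l\eta$, $l\ge1$, with $|h(\xi+id)|\le\frac34$. By \eqref{s bounds}, $d\lesssim1$. By minimality and the Schwarz-Pick lemma, $|h(\xi+id)|\ge\frac59$. Let $J$ be the interval of the form $[jd,(j+1)d)$, $j\in\mathbb Z$, containing $\xi$. Another use of the Schwarz-Pick lemma shows that $c\le|h|\le1-c$ on $J+id$, with an absolute $c>0$.

The function $(1-h)^{-1}$ has positive real part and is $O(1)$ on $J+id$. By its Herglotz representation, on $J+i\eta$ it equals $O(1)$ plus the Cauchy transform of a measure of mass $O(d)$. Minkowski's inequality gives
$$\int_J\frac{d\xi'}{|1-h(\xi'+i\eta)|^2}\lesssim\frac{d^2}\eta\lesssim\frac d\eta\int_J\varsigma(\xi'+id)\,d\xi'.$$
Summing over $J$ and $d$, we find
$$\int|P(\xi+i\eta)-P_0|^2\,d\xi\lesssim\sum_{d=2^l\eta\lesssim1,\ l\ge0}\frac d\eta\int\varsigma(\xi+id)\,d\xi.$$
Now integrate in $x$ and apply Lemma \ref{Jost} $(iii)$.
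\end{proof}

\subsection{Balanced frames}
For $\eta>0$ we define
$$Q_\pm=\pm f_\pm^*\sigma_3f_\pm>0,\qquad n=\frac{|f_+|^2}{Q_+}+\frac{|f_-|^2}{Q_-},\qquad\theta=\frac12\log\frac{Q_-}{Q_+},\qquad\Phi=\Psi e^{\theta\sigma_3/2}.$$
We also put $S=(2P-I)\sigma_3$, $\Re S=\frac12(S+S^*)$ and $H=\tr\Re S$. Note that $|\Phi^{-1}|=|\Phi|$.

\begin{lemma}[Properties of the frame]\label{frame}
$(i)$ We have $\partial_x\theta=\frac\eta2n$ and $2\le n\lesssim1+\eta^{-1}$. If $\eta\le1$, then $\theta=\eta(x-2\xi t)+O(\eta^{-1})$, and both $\theta$ and $\log|\Phi|$ vary by $O(1)$ on unit intervals in $x$.\\
$(ii)$ We have $\Phi=N\mathcal O$ with $N\in SU(1,1)$ and $\mathcal O$ unitary. If $\la$ and $\la'$ are at bounded hyperbolic distance in the upper half-plane, then $|\Phi(\la)^{-1}\Phi(\la')|\lesssim1$ and $n(\la)\sim n(\la')$.\\
$(iii)$ We have $\Re S\ge0$, $H\le n$ and $|\Phi|^4=nH$.
\end{lemma}

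\begin{proof}
We have $Q_+=\eta\int_x^\infty|f_+|^2$ and $Q_-=\eta\int_{-\infty}^x|f_-|^2$, while $|\partial_x\log|f_\pm|^2|\le\eta+2|q|$. Together with \eqref{s bounds}, this gives $(i)$.

The group $SU(1,1)$ acts on the points $s_+$ and $\bar s_-$ of the unit disc by the same hyperbolic isometry. Choose $N$ so that $N^{-1}$ moves them to $s$ and $-s$, with $0\le s<1$. The columns of $N^{-1}\Psi$ are then multiples of $(1,s)^{\mathsf T}$ and $(-s,1)^{\mathsf T}$. They are orthogonal, their lengths have product one, and the ratio of their squared lengths is $Q_+/Q_-$. Hence $N^{-1}\Phi$ is unitary, and $Q_+Q_-=(\frac{1-s^2}{1+s^2})^2\le1$. By the Schwarz-Pick lemma, $s_+$ and $\bar s_-$ move a bounded hyperbolic distance when $\la$ is replaced by $\la'$. So does their midpoint, which is the image of $0$ under $N$. This proves $(ii)$.

For $v=c_+f_++c_-f_-$ we have $\Re\big(v^*\sigma_3(2P-I)v\big)=|c_+|^2Q_++|c_-|^2Q_-$, and $|c_\pm|=|\det(v,f_\mp)|$. Hence $\Re S\ge0$ and $H=nQ_+Q_-$. Finally, $|\Phi|^2=e^\theta|f_+|^2+e^{-\theta}|f_-|^2=n(Q_+Q_-)^{1/2}$.
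\end{proof}

\subsection{Uniform bound for the transfer matrix}
For space-time points $z$ and $z'$, let $\cT(z,z';\la)=\Psi(z)\Psi(z')^{-1}$. This is the solution of the Lax system which equals $I$ at $z'$. It is entire and symmetric, and it belongs to $SU(1,1)$ for real $\la$. From now on,
$$r:=T^{-3/4}.$$
It will be essential that $r$ is much larger than $T^{-1}$.

\begin{proposition}[Transfer between matched points]\label{transfer}
Let $L\ge0$, and let $T$ be large depending on $L$. Let $z=(t,x)$ and $z'=(0,y)$ with $|t|\le T$, and let $\la_0=\xi_0+ir$ with $\xi_0\in\R$. If $|\theta(z,\la_0)-\theta(z',\la_0)|\le L$, then
$$\big|\Phi(z,\la_0)^{-1}\cT(z,z';\la)\Phi(z',\la_0)\big|\lesssim_L1\quad\text{for all }\la\in\mathbb C\text{ with }|\la-\xi_0|\le10r.$$
\end{proposition}

The proof uses two facts about subharmonic functions. The first is a consequence of Tsuji's estimate of harmonic measure \cite[Theorems III.67 and III.68]{Tsuji}. Let $v\ge0$ be continuous and subharmonic in $\mathbb C$. Let $\ell(s)$ be the angular measure of $\{v>0\}$ on the circle $|\zeta|=s$, with $\ell(s)=\infty$ if $v>0$ on the whole circle. Then, with an absolute constant $C$,
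\begin{equation}\label{Tsuji}
\max_{|\zeta|\le\rho_1}v\le C\exp\Big(-\pi\int_{2\rho_1}^{\rho_2/2}\frac{ds}{s\ell(s)}\Big)\max_{|\zeta|\le\rho_2}v\qquad(\rho_2\ge4\rho_1).
\end{equation}
The second is a form of Levinson's $\log\log$ theorem, which we prove by Domar's argument \cite{Domar}.

\begin{lemma}[Removal of a singular bound]\label{Domar}
There is an absolute constant $c_1>0$ with the following property. Let $v$ be subharmonic in a disc of radius $\rho$ with real center, and let $B>0$ and $\Lambda\ge2$. Suppose that $v\le\Lambda B\rho/|\eta|$ everywhere, and that $v\le B\rho/|\eta|$ for $|\eta|\ge c_1\rho/\log\Lambda$. Then $v\le2^{10}B$ on the concentric closed disc of radius $\rho/2$.
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$ and $B=2^{-8}$. Put $h_j=2^{-j-8}+\min\{c_1/\log\Lambda,2^{-j}\Lambda\}$. Then $v\le2^j$ for $|\eta|>h_j$, and $\sum_{j\ge0}h_j\le\frac1{32}$ if $c_1$ is small. The strip $|\eta|\le h_j$ covers less than a quarter of any disc of radius $8h_j$. So if $v(\la_j)>2^{j+2}$, the mean value inequality gives a point $\la_{j+1}$ within distance $8h_j$ with $v(\la_{j+1})>2^{j+3}$. Starting from a point of the half disc where $v>4$, we would find that $v$ is unbounded on the disc of radius $\frac34$, which is impossible.
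\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $N$ and $N'$ be the matrices of Lemma \ref{frame} $(ii)$ at $(z,\la_0)$ and $(z',\la_0)$. As functions of $\zeta=(\la-\xi_0)/r$, set
$$\begin{gathered}
P_1=N^{-1}P(z)N,\qquad P_2=N'^{-1}P(z')N',\qquad G=N^{-1}\cT(z,z')N',\\
G_+=GP_2=P_1G,\qquad G_-=G-G_+.
\end{gathered}$$
We must bound $G$ for $|\zeta|\le10$. The matrices $G_\pm$ are symmetric and have rank one. Writing them out in terms of $f_\pm$, we see that
\begin{equation}\label{G product}
|G_+||G_-|=|P_1||P_2|,\qquad|G_\pm(i)|\sim_L1,\qquad|P_1(i)|=|P_2(i)|=1.
\end{equation}
In the same way, $|(G_+)_{11}|\ge\frac12|G_+|>0$ and $|(G_-)_{22}|\ge\frac12|G_-|>0$ for $\Im\zeta>0$.

\emph{Step 1: Two entire functions.}
Let $S_l=(2P_l-I)\sigma_3$ for $l=1,2$. Then $\Re S_l\ge0$ in the upper half-plane, and $S_l(\bar\zeta)=-S_l(\zeta)^*$. The boundary values $H_l(s)=\Re S_l(s+i0)$ satisfy $\int(1+s^2)^{-1}\tr H_l\,ds\lesssim1$, by \eqref{G product}. Since $G\in SU(1,1)$ on $\R$, we have $H_1=GH_2G^*$. The jump of $G_+$ across $\R$ is $\mathcal J=GH_2\sigma_3$, so
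$$|\mathcal J|\le|GH_2^{1/2}||H_2^{1/2}|=(\tr H_1\tr H_2)^{1/2}.$$
We may therefore define
$$\Gamma(\zeta)=\frac1{2\pi i}\int\Big(\frac1{s-\zeta}-\frac s{1+s^2}\Big)\mathcal J(s)\,ds,\qquad\tilde G_\pm=G_\pm\mp\Gamma.$$
The functions $\tilde G_\pm$ are entire, and $G=\tilde G_++\tilde G_-$. Moreover,
\begin{equation}\label{Herglotz bound}
|\Gamma|+|P_1|+|P_2|\lesssim(1+|\zeta|^2)/|\Im\zeta|.
\end{equation}
In the upper half-plane, the entries of $\Gamma$, $P_1$ and $P_2$ are fixed linear combinations of finitely many holomorphic functions $F_l$ with $\Re F_l\ge0$ and $|F_l(i)|\lesssim1$. Thus $h=C+\sum_l\log|1+F_l|$ is a positive harmonic function with
$$\log(1+|\Gamma|+|P_1|+|P_2|)\le h,\qquad h(i)\lesssim1.$$
Define
$$\fm_\pm(\rho)=\max\Big\{1,\max_{|\zeta|\le\rho}\log|\tilde G_\pm|\Big\},\qquad\Pi(\rho)=\fm_+(\rho)\fm_-(\rho).$$
It suffices to show that $\Pi(10)\lesssim_L1$.

\emph{Step 2: Comparison.} We claim that
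\begin{equation}\label{comparison}
\fm_\mp(\rho)\lesssim_L\rho\,\fm_\pm(4\rho)\qquad(\rho\ge10).
\end{equation}
The function $v=\fm_+(4\rho)+h-\log|(G_+)_{11}|$ is harmonic and nonnegative in the upper half of the disc $|\zeta|<4\rho$, and $v(i)\lesssim_L\fm_+(4\rho)$. The map $\zeta\mapsto\zeta/(1+\zeta^2/(16\rho^2))$ sends this half-disc onto the upper half-plane. For $|\zeta|<2\rho$, it changes $|\zeta|$ and $\Im\zeta$ only by bounded factors. By \eqref{G product} and Harnack's inequality,
$$\log|G_-|\le h+v\lesssim_L\fm_+(4\rho)\rho^2/\Im\zeta\qquad(|\zeta|<2\rho,\ \Im\zeta>0).$$
By symmetry and \eqref{Herglotz bound}, $\log|\tilde G_-|\lesssim_L\fm_+(4\rho)\rho^2/|\Im\zeta|$ on the whole disc $|\zeta|<2\rho$. Lemma \ref{Domar} gives one half of \eqref{comparison}. The other half follows in the same way from $(G_-)_{22}$.

\emph{Step 3: Growth.} We claim that there are constants $A$ and $L_0=L_0(L)$ such that, for $\rho\ge10$,
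\begin{equation}\label{growth}
\Pi(\rho)\ge L_0\rho^{9/5}\quad\Longrightarrow\quad\Pi(A\rho)\ge L_0(A\rho)^{9/5}.
\end{equation}
Let $A\ge16$. By \eqref{G product} and \eqref{Herglotz bound},
$$\min_\pm\log|\tilde G_\pm|\le b:=C\log(A\rho)\qquad(|\zeta|\le A\rho,\ |\Im\zeta|\ge1).$$
So within this disc, the subharmonic functions $v_\pm=\max\{\log|\tilde G_\pm|-b,0\}$ can both be positive only where $|\Im\zeta|<1$. On a circle of radius $s\le A\rho$, the angular measures of their positivity sets therefore add up to at most $2\pi+C/s$. It follows, also when one of $\ell_\pm(s)$ is infinite, that
$$\frac\pi{\ell_+(s)}+\frac\pi{\ell_-(s)}\ge2-\frac Cs.$$
By \eqref{comparison} and the hypothesis in \eqref{growth}, $\fm_\pm(4\rho)^2\gtrsim_L\Pi(\rho)/\rho\ge L_0\rho^{4/5}$. Hence $\fm_\pm(4\rho)\ge2b$ if $L_0$ is large in terms of $A$ and $L$. We multiply the inequalities \eqref{Tsuji} for $v_+$ and $v_-$, with $\rho_1=4\rho$ and $\rho_2=A\rho$. This gives $\Pi(A\rho)\ge cA^2\Pi(4\rho)$ with an absolute $c>0$. Fixing $A$ with $cA^2\ge A^{9/5}$ proves \eqref{growth}.

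\emph{Step 4: The bound at a large radius.}
Let $\rho_*=T^{-1/3}$, so that $\rho_*/r=T^{5/12}$, and let $d=x-y-2\xi_0t$. Lemma \ref{frame} gives $|N|^2+|N'|^2\lesssim r^{-1}$. By \eqref{s bounds} and \eqref{Herglotz bound}, for $|\la-\xi_0|<\rho_*$,
$$\log|G_\pm|\le\frac C{|\eta|}+|\eta|\Big(T^{2/3}\mp\frac d2\Big),\qquad\log(1+|\Gamma|)\lesssim\frac{\rho_*}{|\eta|}\log T.$$
If $|d|\le T^{7/10}$, then $\log|\tilde G_\pm|\lesssim T^{11/30}\rho_*/|\eta|$. Lemma \ref{Domar} then gives $\fm_\pm(\frac12T^{5/12})\lesssim T^{11/30}$.

If $d>T^{7/10}$, then $\log|G_+|\le C/|\eta|-\frac14T^{7/10}|\eta|$. This is at most $CT^{1/3}\rho_*/|\eta|$ everywhere, and it is negative for $|\eta|\ge CT^{-1/60}\rho_*$. Lemma \ref{Domar}, with $\Lambda=T$ and $B=C\log T$, gives $\fm_+(\frac12T^{5/12})\lesssim\log T$. By \eqref{comparison}, $\fm_-(\frac18T^{5/12})\lesssim_LT^{5/12}\log T$. If $d<-T^{7/10}$, we exchange the signs. In every case,
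$$\Pi\big(\tfrac18T^{5/12}\big)\lesssim_LT^{11/15}.$$

If $\Pi(10)\ge L_010^{9/5}$, then iterating \eqref{growth} gives $\Pi(\frac18T^{5/12})\gtrsim T^{3/4}$. Since $\frac34>\frac{11}{15}$, this is impossible for large $T$.
\end{proof}

\section{Stability of the Jost matrix}\label{sec: stability}

We now show that if two systems are close at one time, then much later their Jost matrices differ by an almost holomorphic factor.

\begin{proposition}[Stability up to a holomorphic factor]\label{stability}
Let a Lax system, with dispersion $p^1$ and Jost matrix $m^1$, be $\delta$-close to the NLS solution $q$ at time $t'$. Assume that $\delta KT^2$ is sufficiently small. Let $|t-t'|\le T$, and set
$$Y(x,\la)=m^1(t,x,\la)\,e^{-i(t-t')(p^1(\la)-\la^2)\sigma_3/2}\,m(t,x,\la)^{-1},$$
where $m$ belongs to $q$. Then there are continuous invertible matrices $M(x,\la)$ and $Z(x,\la)$, with $M$ holomorphic in $|\la|<K$, such that
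\begin{gather}
M=YZ^{-1}\quad\text{and}\quad\|Z^{\pm1}-I\|_{(|\eta|)}\lesssim(1+|\eta|^{-1})\,\delta KT^{4/5}\qquad(|\eta|\ge2r),\label{Z bound}\\
\log\|M^{\pm1}\|_{(1)}\lesssim(KT)^2+|\eta|^{-1}\qquad(\eta\ne0).\label{M crude}
\end{gather}
\end{proposition}

\begin{proof}
We may assume that $t'=0$. Write $z=(t,x)$, and abbreviate a point $(0,y)$ to $y$. Objects with the superscript $1$ belong to the given Lax system, and the others belong to $q$. Then $Y=\Psi^1(z)\Psi(z)^{-1}$. With $g$ and $E$ as in \eqref{close}, put
$$Y_y=\cT^1(z,y)g(y)\cT(y,z),\qquad e(y)=\int_{y-1}^{y+1}\sup_{|\la|\le K}|E|.$$
The matrix $Y_y$ is holomorphic in the whole disc and has determinant one. Also $\|e\|_{L^2}\lesssim\delta$. Near the real axis we shall replace $Y$ by $Y_y$, with $y$ depending on $\xi$.

\emph{Step 1: Choice of the points.}
For integers $j$ with $|j|r\le2K$, let
$$\la_j=jr+ir,\qquad\cR_j=\{|\xi-jr|\le r,\ |\eta|\le r\},\qquad\cR_j^+=\cR_j\cap\{\eta\ge r/2\}.$$
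A subscript $j$ on $\theta$, $\Phi$ or $H$ means evaluation at $\la_j$. Define the continuous function $y_j=y_j(x)$ by $\theta_j(y_j)=\theta_j(z)$. By Lemma \ref{frame} $(i)$,
\begin{equation}\label{y location}
|y_j-x|\lesssim KT+r^{-2}\lesssim KT^2.
\end{equation}
For $\eta>0$ we have $\Phi(z)^{-1}\cT(z,y)\Phi(y)=e^{(\theta(y)-\theta(z))\sigma_3/2}$. Hence Proposition \ref{transfer} with $L=0$ and Lemma \ref{frame} $(ii)$ give
\begin{equation}\label{matched}
|\theta(y_j,\la)-\theta(z,\la)|\lesssim1\qquad(\la\in\cR_j^+).
\end{equation}
Since $\la_j\in\cR_{j\pm1}^+$ and $\theta_j$ is monotone in $y$, we have $|\theta_j(y)-\theta_j(z)|\lesssim1$ for all $y$ between $y_j$ and $y_{j\pm1}$. For such $y$, a second application of Proposition \ref{transfer} yields
\begin{equation}\label{T bound}
|\cT(z,y;\la)|\lesssim|\Phi_j(z)||\Phi_j(y)|\qquad(\la\in\cR_j).
\end{equation}

\emph{Step 2: Majorants.}
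With a small fixed $c>0$, define
$$\beta_j(x)=|\Phi_j(z)|^2\int e^{-c|\theta_j(z)-\theta_j(y)|}|\Phi_j(y)|^2e(y)\,dy.$$
By Lemma \ref{frame}, $|\Phi_j|^2=(2r^{-1}\theta_j'H_j)^{1/2}$, where the prime is the spatial derivative. The operator with kernel
$$\theta_j'(z)^{1/2}e^{-c|\theta_j(z)-\theta_j(y)|}\theta_j'(y)^{1/2}$$
becomes convolution with $e^{-c|\cdot|}$ after unitary changes of variables. It is thus bounded from $L^2_y$ to $L^2_x$. It is also bounded from $L^2_y$ to $L^\infty_x$, since $\theta_j'\lesssim1$. Next, $H$ is positive and harmonic in $\la$, and $H\lesssim1$ for $\eta\ge1$. Harnack's inequality and the Poisson formula give, at every space-time point,
$$\sum_jrH_j\lesssim\int_{|\xi|\le3K}H(\xi+ir)\,d\xi\lesssim KH(i(K+r))\lesssim K.$$
By the Cauchy-Schwarz inequality in $j$,
\begin{equation}\label{beta}
\Big\|\sum_jr\beta_j\Big\|_{L^2\cap L^\infty}\lesssim\frac{K^{1/2}}r\Big(\sum_jr\|H_j^{1/2}e\|_{L^2_y}^2\Big)^{1/2}\lesssim\frac{\delta K}r.
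\end{equation}

We also set $\pi_j(t,x)=\sup_{\cR_j^+}|P-P_0|$ and $\delta_j=\delta(1+\|\pi_j(0)\|_{L^2})$. The mean value inequality, Lemma \ref{P L2} and \eqref{P local} show that, at every time,
\begin{equation}\label{pi}
\sum_jr\|\pi_j\|_{L^2}^2\lesssim r^{-1}\log T,\qquad\|\pi_j\|_{L^\infty}\lesssim1+\|\pi_j\|_{L^2}.
\end{equation}
Put $\alpha_j(x)=\beta_j(x)+\delta_j\pi_j(t,x)$. Since $r^{-1}\log T\lesssim T^{4/5}$, \eqref{beta} and \eqref{pi} imply
\begin{equation}\label{total}
\Big\|\sum_jr\alpha_j\Big\|_{L^2\cap L^\infty}+\sum_jr\delta_j\lesssim\delta KT^{4/5}.
\end{equation}
In particular, uniformly in $x$,
\begin{equation}\label{small}
\sum_j(\alpha_j+\delta_j)\lesssim\delta KT^2\ll1.
\end{equation}

\emph{Step 3: Transition matrices.}
Let $\Delta$ be either $Y_{y_j}^{-1}Y_{y_{j\pm1}}-I$ on $\cR_j$, or $Y_{y_j}^{-1}Y-I$ on $\cR_j\cap\{|\eta|\ge r/2\}$. We claim that, for $|\la|\le K$,
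\begin{equation}\label{transition}
|\Delta|\lesssim\alpha_j+\delta_j,\qquad|[\sigma_3,\Delta]|\lesssim\alpha_j.
\end{equation}
In the first case we use $\partial_yY_y=-Y_y\cT(z,y)E(y)\cT(z,y)^{-1}$. By \eqref{T bound}, \eqref{small} and Gronwall's inequality, $|\Delta|\lesssim\beta_j$.

In the second case we may assume by symmetry that $\la\in\cR_j^+$. We have
$$Y_y^{-1}Y=\Psi(z)\Xi(y)\Psi(z)^{-1},\qquad\Xi=\Psi^{-1}g^{-1}\Psi^1,\qquad\Xi'=W\Xi,\qquad W=\Psi^{-1}E\Psi.$$
Let $b=|\Phi|^2|E|$ and $b^*(y)=\int e^{-|\theta(y)-\theta(y')|}b(y')\,dy'$. Then
$$|W_{21}|\le e^{-\theta}b,\qquad|W_{12}|\le e^\theta b,\qquad W_{11}=-W_{22}=E_{11}+\tr((P-P_0)E).$$
By Lemma \ref{frame} $(i)$, we may replace $|E|$ by $e$ when estimating $b^*$ and $\int bb^*$. Using $|\Phi|^2\lesssim r^{-1}(\theta')^{1/2}$, the operator bounds of Step 2, and \eqref{P local}, we obtain
$$\|b^*\|_{L^\infty}\lesssim\frac\delta r,\qquad\int bb^*\,dy\lesssim\frac{\delta^2}{r^2}\le\delta,\qquad\int|W_{11}|\,dy\lesssim\delta_j.$$
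All three quantities are small. The quotient $\varrho=\Xi_{21}/\Xi_{11}$ solves
$$\varrho'=W_{21}-2W_{11}\varrho-W_{12}\varrho^2.$$
By Lemma \ref{Jost} $(i)$, $e^\theta\varrho\to0$ and $\Xi_{11},\Xi_{22}\to1$ as $y\to+\infty$. As long as $e^\theta|\varrho|\le1$ on $[y,\infty)$, integration gives $e^\theta|\varrho|\lesssim b^*$ at $y$, and
$$|\log\Xi_{11}|=\Big|\int_y^\infty(W_{11}+W_{12}\varrho)\Big|\lesssim\delta_j.$$
By continuity, these bounds hold on $\R$. Likewise, $e^{-\theta}\Xi_{12}/\Xi_{22}\to0$ as $y\to-\infty$. We integrate the equation for $\Xi_{12}/\Xi_{22}$ from $-\infty$, and then the equation for $\log\Xi_{22}$ from $+\infty$. Altogether,
$$|\Xi_{11}-1|+|\Xi_{22}-1|\lesssim\delta_j,\qquad e^\theta|\Xi_{21}|+e^{-\theta}|\Xi_{12}|\lesssim b^*.$$
At $y=y_j$, we use \eqref{matched} to conclude that
$$\Delta=(\Xi_{11}-1)P(z)+(\Xi_{22}-1)(I-P(z))+O\big(|\Phi(z)|^2b^*(y_j)\big).$$
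On $\cR_j^+$ we have $|\Phi|\sim|\Phi_j|$ and $\theta'\sim\theta_j'$. So the last term is $O(\beta_j)$ if $c$ is small enough. This proves \eqref{transition}.

\emph{Step 4: The $\db$-problem.}
Take a smooth partition of unity $1=\chi_\infty+\sum_j\chi_j$ on $|\la|\le K$, with gradients $O(r^{-1})$, such that $\operatorname{supp}\chi_j\subset\cR_j$ and $\chi_\infty=0$ for $|\eta|\le r/2$. Define
$$Y^\sharp=\chi_\infty Y+\sum_j\chi_jY_{y_j}.$$
On $\cR_j$ we have $Y^\sharp=Y_{y_j}(I+\sum_l\chi_l\Delta_l)$, where $l\in\{j-1,j+1,\infty\}$ and the $\Delta_l$ are the holomorphic matrices of Step 3. Thus $|\det Y^\sharp|\sim1$. The matrix $\Omega=\mathbf 1_{|\la|<K}(Y^\sharp)^{-1}\db Y^\sharp$ vanishes for $|\eta|>r$, and
$$|\Omega|\lesssim r^{-1}(\alpha_j+\delta_j),\qquad|[\sigma_3,\Omega]|\lesssim r^{-1}\alpha_j\qquad\text{on }\cR_j.$$
Let $\mathcal Cf(\la)=\frac1\pi\int\frac{f(\la')}{\la-\la'}\,dA(\la')$. Since $\int_{\cR_j}|\la-\la'|^{-1}dA(\la')\lesssim r$, the map $Z\mapsto\mathcal C(Z\Omega)$ has small norm on $L^\infty(\mathbb C)$, by \eqref{small}. Hence $Z=I+\mathcal C(Z\Omega)$ has a solution which is uniformly close to $I$ and continuous in $(x,\la)$. It satisfies $\db Z=Z\Omega$, so $M:=Y^\sharp Z^{-1}$ is holomorphic in $|\la|<K$. By Liouville's theorem,
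\begin{equation}\label{commutator}
Z\sigma_3Z^{-1}-\sigma_3=\mathcal C\big(Z[\Omega,\sigma_3]Z^{-1}\big).
\end{equation}
For $|\eta|\ge2r$, we conclude that
$$|Z-I|\lesssim|\eta|^{-1}\sum_jr(\alpha_j+\delta_j),\qquad|[\sigma_3,Z]|\lesssim|\eta|^{-1}\sum_jr\alpha_j.$$
Now \eqref{Z bound} follows from \eqref{total}.

\emph{Step 5: The crude bound.}
For all $\la$, \eqref{commutator} gives $|[\sigma_3,Z]|\lesssim\sum_j\alpha_j$, so $\|Z^{\pm1}\|_{(1)}\lesssim1$. As $|\det M|\sim1$, it suffices to prove the bound in \eqref{M crude} for $Y$ and for $Y_{y_j}$. For $Y$ it follows from Lemma \ref{Jost} $(i)$. For $Y_{y_j}$, let $\tilde\cT$ be the transfer matrix of $U^q+E$ at time zero, and write
$$Y_{y_j}=\cT^1(z,(0,x))\,g(x)\,\big[\tilde\cT(x,y_j)\cT(y_j,x)\big]\,\cT((0,x),z).$$
The factors outside the bracket are controlled by Lemma \ref{Jost} $(i)$ and $\|g\|_{(1)}\lesssim1$. By \eqref{y location} and Gronwall's inequality, the bracket is bounded by $e^{C(KT)^2}$, and its commutator with $\sigma_3$ is bounded by
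$$e^{C(KT)^2}\int_{|y-x|\le CKT^2}(|q|+e)\,dy.$$
The last integral has $L^2_x$-norm $O(KT^2)$. This proves \eqref{M crude}.
\end{proof}

\section{Low frequency estimate for the amplitude}\label{sec: low}

We return to the functions $q$, $w$ and $\tilde w$ of Section \ref{sec: reformulation}. Fix $|\tau|\le T$, and set
$$\vartheta(\la)=-\tfrac\tau2\big(p_\ep(\la)-\la^2\big).$$
By \eqref{parameters} and \eqref{p eps}, $|\vartheta(\la)|\lesssim|\la/K|^3$ for $|\la|\le K$. The next proposition says that at low frequencies the two nonlinear flows differ only by this linear phase.

\begin{proposition}[Low frequency estimate]\label{low}
For $\chi\in C_c^\infty((-\frac12,\frac12))$,
$$\big\|\chi(D/K)\big(w(\tau)-e^{2i\vartheta(D)}q(\tau)\big)\big\|_{L^2}\lesssim_\chi K^{-1}.$$
\end{proposition}

Let $m$ and $\tilde m$ be the Jost matrices of the potentials $q(\tau)$ and $\tilde w(\tau)$, and put $Y=\tilde me^{i\vartheta\sigma_3}m^{-1}$. Then
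\begin{equation}\label{Y12}
Y_{12}=e^{-i\vartheta}\tilde m_{12}m_{11}-e^{i\vartheta}\tilde m_{11}m_{12}.
\end{equation}
We deduce the proposition from the following lemma.

\begin{lemma}[Holomorphic approximation]\label{chain}
There is a holomorphic function $M_{12}$ on $|\la|<K/2$, with values in $L^2(\R)$, such that $\|M_{12}\|_{L^2}\lesssim K^{-1}$ and
$$\|M_{12}-Y_{12}\|_{L^2}\lesssim\frac{e^{C/|\eta|}}{T^{1/5}K|\eta|}\quad\text{for }|\eta|\ge\eta_*:=\min\Big\{1,\frac{c_1K}{3\log(1/\ep)}\Big\}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{low}, assuming Lemma \ref{chain}]
For nonreal $\la$ with $|\la|<K/2$, we have
$$\big\|M_{12}(\la)-i(\la-D)^{-1}\big(e^{-i\vartheta(\la)}\tilde w-e^{i\vartheta(\la)}q\big)\big\|_{L^2}\lesssim\eta^{-2}.$$
Indeed, for $|\eta|\ge1$ this follows from Lemma \ref{chain}, \eqref{Y12} and \eqref{m linear}. For $|\eta|<1$, both terms are $O(|\eta|^{-1})$. We integrate against $\db\tilde\chi_K$. By \eqref{HS}, the holomorphic term drops out, and
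$$\big\|\chi(D/K)\big(e^{-i\vartheta(D)}\tilde w-e^{i\vartheta(D)}q\big)\big\|_{L^2}\lesssim K^{-1}.$$
Finally, $\|\chi(D/K)(\tilde w-w)\|_{L^2}\lesssim\ep K\le K^{-1}$ by \eqref{w tilde}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
Divide the interval from $0$ to $\tau$ into $O(T)$ steps of length at most $c_0$, with endpoints $\tau_0=0,\tau_1,\dots$. We form a chain of NLS solutions $q^0,\dots,q^J$, with $J\lesssim\ep^{-1}$, in two stages.

First we join the initial data $q_0=w(0)$ and $\tilde w(0)$ by $\lceil\ep^{-1}\rceil$ equal linear steps, starting from $q^0=q$. By \eqref{w tilde} and Lemma \ref{H-1}, each solution is $O(\ep^2K)$-close at time zero to the preceding one.

We then continue with the solutions which equal $\tilde w(\tau_l)$ at time $\tau_l$, for $l=1,2,\dots$. Thus $q^J(\tau)=\tilde w(\tau)$. Let $\phi_l$ be the sinh-Gordon solution with the Cauchy data of $\sqrt6u_\ep$ at time $\tau_l$. By Lemmas \ref{local} and \ref{normal form}, its Lax system is $O(\ep^2K^2)$-close to two consecutive members of the chain, at the times $\tau_l$ and $\tau_{l+1}$ respectively.

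Each of these defects $\delta$ satisfies $\delta KT^2\lesssim\ep^2K^3T^2=K^{-3}$, so Proposition \ref{stability} applies. Their sum satisfies
\begin{equation}\label{sum of defects}
\sum\delta KT^{4/5}\lesssim(\ep K+T\ep^2K^2)KT^{4/5}\lesssim T^{-1/5}K^{-1}\le\ep^{1/5}.
\end{equation}

Let $m^i$ be the Jost matrix of $q^i(\tau)$. We apply Proposition \ref{stability}, with final time $\tau$, once for each step of the first stage. For a step of the second stage we apply it twice and take the quotient, in which the Jost matrix of $\phi_l$ cancels. In either case we obtain a matrix $M_i$, holomorphic in $|\la|<K$, with
$$M_i=Z_i'\,Y^{(i)}(Y^{(i-1)})^{-1}Z_i^{-1}\quad(|\eta|\ge2r),\qquad Y^{(i)}:=m^ie^{-i\tau(i)(p_\ep-\la^2)\sigma_3/2}(m^0)^{-1}.$$
Here $\tau(i)$ is the time at which $q^i$ was prescribed. The matrices $Z_i$ and $Z_i'$ satisfy \eqref{Z bound} with the corresponding defects, and $Z_i'=I$ in the first stage. Note that $Y^{(0)}=I$ and $Y^{(J)}=Y$. By \eqref{m crude}, $\|(Y^{(i)})^{\pm1}\|_{(|\eta|)}\lesssim e^{C/|\eta|}$, uniformly in $i$.

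The holomorphic matrix $M=M_J\cdots M_1$ can be written, for $|\eta|\ge2r$, as the ordered product
$$M=Y\prod_{i=J}^1\big[(Y^{(i)})^{-1}Z_i'Y^{(i)}\big]\big[(Y^{(i-1)})^{-1}Z_i^{-1}Y^{(i-1)}\big].$$
Since $\log(1/\ep)=\log T+3\log K$, we have $\eta_*\ge2r$ and $e^{C/\eta_*}\ep^{1/5}\le1$ when $T_0$ and $K_0$ are large. Thus \eqref{Z bound} and \eqref{sum of defects} give
\begin{equation}\label{M-Y}
\|M-Y\|_{(|\eta|)}\lesssim e^{C/|\eta|}T^{-1/5}K^{-1}\qquad(|\eta|\ge\eta_*).
\end{equation}
This contains the second estimate of the lemma.

From \eqref{M-Y} we also get $\log\|M\|_{(K)}\lesssim K/|\eta|$ for $|\eta|\ge\eta_*$. From \eqref{M crude}, $J\lesssim\ep^{-1}$ and $KT\le\ep^{-1}$, we get $\log\|M\|_{(K)}\lesssim\ep^{-3}K/|\eta|$ for all $\eta\ne0$. If the norm is taken over a bounded spatial interval, then $\log\|M\|_{(K)}$ is subharmonic in $\la$. We apply Lemma \ref{Domar} with $\Lambda=\ep^{-3}$, and then let the interval increase to $\R$. This gives $\|M\|_{(K)}\lesssim1$ for $|\la|\le K/2$. Hence $\|M_{12}\|_{L^2}\lesssim K^{-1}$ there. Being bounded in $L^2$ and holomorphic for each value of the space variable, $M_{12}$ is holomorphic with values in $L^2$.
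\end{proof}

\section{Proof of the main results}\label{sec: proof}

For fixed $\ep$, both flows depend continuously on $\psi_{\ep,0}\in H^1$ on bounded time intervals. We may therefore assume in both proofs that the data are Schwartz functions.

\begin{proof}[Proof of Theorem \ref{main}]
Increasing $T$ by a bounded factor, we may assume that $T\ge T_0$. Let $K=(\ep T)^{-1/3}$. If $K<K_0$, then \eqref{main estimate} follows from \eqref{Err w}, \eqref{energies} and mass conservation. So we assume \eqref{parameters}, and we set
$$\beta=\|\min\{1,|D|/K\}q_0\|_{H^1_\ep}+K^{-1/2}.$$
Note that $\ep\le\ep K\le K^{-1}\le\beta^2$. Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$, and write $\chi_K=\chi(D/K)$. Let $|\tau|\le T$. By \eqref{tight} and \eqref{energies},
\begin{equation}\label{q tail}
\|\min\{1,|D|/K\}q(\tau)\|_{H^1_\ep}\lesssim\beta.
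\end{equation}
Proposition \ref{low} and mass conservation now give
\begin{equation}\label{w low}
\|\chi_K(w-q)\|_{L^2}\lesssim\beta,\qquad\|\chi_Kw\|_{L^2}^2=\|\chi_Kq\|_{L^2}^2+O(K^{-1})=\|q_0\|_{L^2}^2+O(\beta^2).
\end{equation}
Since $|\langle k+\ep\xi\rangle^2-\omega^2|\lesssim\ep K+\mathbf 1_{|\xi|>K}\langle\ep\xi\rangle^2$, it follows from \eqref{energies} and \eqref{w low} that
$$\|\langle k+\ep D\rangle w\|_{L^2}^2=\omega^2\|q_0\|_{L^2}^2+O(\beta^2)=\|\langle k+\ep D\rangle\chi_Kw\|_{L^2}^2+O(\beta^2).$$
As $(1-\chi)^2\le1-\chi^2$, we obtain $\|(1-\chi_K)w\|_{H^1_\ep}\lesssim\beta$. Together with \eqref{q tail} and \eqref{w low}, this gives $\|w-q\|_{H^1_\ep}\lesssim\beta$. Now \eqref{main estimate} follows from \eqref{Err w}. The last assertion of the theorem follows from
$$\|\min\{1,|D|/K\}\psi_{\ep,0}\|_{H^1_\ep}\le\delta R+\|\mathbf 1_{|D|>\delta K}\psi_{\ep,0}\|_{H^1_\ep}.\qedhere$$
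\end{proof}

For Theorem \ref{optimal}, we use the following estimate of Ifrim and Tataru \cite[Theorem 2]{IT}: every $L^2$ solution of the defocusing cubic NLS on the line satisfies
\begin{equation}\label{L6}
\|q\|_{L^6(\R\times\R)}\lesssim\|q(0)\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{optimal}]
If $\psi_{\ep,0}$ converges in $L^2$ and $\ep T_\ep\to0$, then \textbf{(H2)} implies \eqref{H2T}. So the ``if'' part of $(i)$ follows from Theorem \ref{main}. For the remaining assertions, assume that $\Err(T_\ep)\to0$. All limits below may be taken along a sequence. Let $\mu_\ep$ be the measure of Lemma \ref{Jost} $(iii)$ for $q$.

\emph{Step 1: Convergence of the amplitudes.} We claim that, uniformly for $0\le\tau\le T_\ep/(4\omega^3)$,
\begin{equation}\label{amplitudes}
\|\mathbf 1_{|D|\le\ep^{-1/3}}w(\tau)-q(\tau)\|_{L^2}\to0.
\end{equation}
By \textbf{(H2)} and \eqref{tight}, $\sup_\tau\|\mathbf 1_{|D|>\ep^{-1/3}}q(\tau)\|_{L^2}\to0$. By \eqref{energies}, $\|q\|_{L^\infty}^2\lesssim\ep^{-1}$. Let $a_0=\frac{2\ep}\omega qe^{i\Theta}$, $\mathcal P=\mathbf 1_{|D-k|\le\ep^{2/3}}$ and $t_1=\frac\pi{2\omega}$. Write $\approx$ for equality up to $o(\sqrt\ep)$ in $L^2_x$. The hypothesis and $k\ne0$ give $\sqrt6\,\mathcal Pu_\ep\approx a_0$. The Duhamel formulas for the two equations give
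$$a_0(t+t_1)\approx-ia_0(t),\qquad\mathcal Pu_\ep(t+t_1)\approx\mathcal P\langle D\rangle^{-1}\partial_tu_\ep(t).$$
Hence $\mathcal Pa(t)\approx\frac{\sqrt6}2\mathcal P(u_\ep(t)+iu_\ep(t+t_1))\approx a_0(t)$, which is \eqref{amplitudes}.

\emph{Step 2: Vanishing of the spectral mass.}
Let $K=K_\ep\ge K_0$ either be constant or tend to infinity. Suppose that $T:=(\ep K^3)^{-1}$ tends to infinity and satisfies $T\le T_\ep/(4\omega^3)$. We claim that
\begin{equation}\label{no mass}
\mu_\ep(\{cK\le|\xi|\le K/4\})\to0\quad\text{for every }c>0.
\end{equation}
By \eqref{L6}, we can choose $\tau\in[T/2,T]$ with $\|q(\tau)\|_{L^6}\to0$. We work at this time. Let $\la=K\zeta$, where $\zeta$ is fixed and nonreal, with $|\zeta|<\frac12$. Since $K=o(\ep^{-1/3})$, \eqref{amplitudes} and \eqref{w tilde} imply
\begin{equation}\label{resolvent close}
K\|(\la-D)^{-1}(\tilde w-q)\|_{L^2}\to0.
\end{equation}
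We next show that
\begin{equation}\label{limit}
K\big(\langle Y_{12}(\la),q\rangle+2i\sin\vartheta(\la)F(\la)\big)\to0.
\end{equation}
If $K\to\infty$, this follows from \eqref{Y12}, \eqref{m crude}, \eqref{m linear} and \eqref{resolvent close}.

If $K$ is constant, then $\tilde w-q$ tends to zero in $H^{-1}$ and is bounded in $L^2$. So it tends to zero in $H^{-1/4}$. Let $\eta>0$, and mark the quantities belonging to $\tilde w$ with a tilde. The linear terms in \eqref{Riccati} tend to zero in $L^\infty$ for $q$, because $\|q\|_{L^6}\to0$. By the Sobolev embedding, they do so for $\tilde w$ as well. A continuity argument in the Volterra equations \eqref{Riccati} gives $\|s_\pm\|_{L^\infty}+\|\tilde s_\pm\|_{L^\infty}\to0$. Hence $\gamma_++\gamma_-\to0$ uniformly. Also, the nonlinear terms in \eqref{Riccati} tend to zero in $L^2$, so $\tilde s_\pm-s_\pm\to0$ in $L^2$. Since $s_\pm$ is bounded in $H^1$, and multiplication by the indicator of a half-line is bounded on $H^{1/4}$, we get $\tilde\gamma_\pm-\gamma_\pm\to0$ uniformly. Therefore
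$$Y_{12}=-2i\sin\vartheta\,s_-+o(1),\qquad Y_{21}=2i\sin\vartheta\,s_++o(1)\qquad\text{in }L^2.$$
The first relation gives \eqref{limit} at $\la$. The second gives it at $\bar\la$, by symmetry and the identities $F(\la)=-\int qs_+$ and $F(\bar\la)=-\overline{F(\la)}$.

Since $T\to\infty$ and $\eta_*/K\to0$, Lemma \ref{chain} allows us to replace $Y_{12}$ by $M_{12}$ in \eqref{limit}. The resulting expression is $O(|\Im\zeta|^{-1})$, uniformly in $\ep$. We integrate it against $\db\tilde\chi(\zeta)$, where $\chi\in C_c^\infty((-\frac12,\frac12))$. By dominated convergence and \eqref{HS},
$$\int\chi(\xi/K)\sin\vartheta(\xi)\,d\mu_\ep(\xi)\to0.$$
By \eqref{p eps}, $\vartheta(K\zeta)=\frac\tau{2T}k\omega^{-2}\zeta^3+o(1)$ uniformly, and $0<|k|\omega^{-2}\le\frac12$. Taking $\chi\ge0$ supported in $(0,\frac12)$, and then in $(-\frac12,0)$, proves \eqref{no mass}.

\emph{Step 3: Conclusion.}
For $(ii)$, apply Step 2 with $K=C_b(\ep T_\ep)^{-1/3}$, where $C_b$ is large depending on $b$ and $k$. By \eqref{trace} at time zero, \eqref{no mass} gives the assertion.

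For $(i)$, suppose that $\ep T_\ep$ is bounded away from zero along a sequence. Then Step 2 applies with every sufficiently large constant $K$. Thus $\mu_\ep(\{a\le|\xi|\le b\})\to0$ for all $0<a<b<\infty$. By \eqref{trace},
$$\mu_\ep(\{|\xi|>b\})\lesssim\|\mathbf 1_{|D|>b/2}\,q_0\|_{L^2}^2+b^{-1}.$$
Splitting the integral $F=\int\bar q_0s_-$ at $|X|=L$, and using $|s_-|<1$ and \eqref{s bounds}, we also have
$$\mu_\ep(\{|\xi|<a\})\le2a\Re F(ia)\lesssim aL^{1/2}+\|q_0\|_{L^2(|X|>L)}.$$
Since $q_0$ converges in $L^2$, both bounds can be made arbitrarily small, uniformly for small $\ep$. It follows that $\|q_0\|_{L^2}^2=\mu_\ep(\R)\to0$, which contradicts $\psi_0\ne0$.
\end{proof}

\end{document}
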